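\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\M{\mathcal M}\def\G{\mathcal G}\def\J{\mathcal J}
\def\cH{\mathcal H}\def\cS{\mathcal S}\def\cK{\mathcal K}
\def\m{\mathfrak m}\def\n{\mathfrak n}\def\f{\mathfrak f}
\def\fj{\mathfrak j}\def\fo{\mathfrak o}\def\fH{\mathfrak H}
\def\fM{\mathfrak M}
\def\si{\mathsf i}\def\sq{\mathsf q}\def\sh{\mathsf h}
\def\Or{\operatorname{or}}\def\ev{\operatorname{ev}}
\def\id{\operatorname{id}}\def\ind{\operatorname{ind}}
\def\Ker{\operatorname{Ker}}\def\Hom{\operatorname{Hom}}
\def\Lnov{\Lambda^0_{\rm nov}}
\def\pd{\partial}\def\ot{\otimes}
\def\an#1{\langle #1\rangle}

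\begin{document}
\title{Immersed Lagrangian Floer theory via a bordism of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\iota:L\to M$ be a compact, relatively spin Lagrangian immersion
with transverse double points in a compact symplectic manifold. Akaho
and Joyce attached to it a gapped filtered $A_\infty$ algebra over the
rational Novikov ring, well defined up to canonical homotopy
equivalence. We give a short construction with the same invariance,
from the same two foundations: Kuranishi structures on moduli spaces of
holomorphic polygons, and multisections of a single Kuranishi space.

The algebra is defined directly on the homology of $L$, with two
generators added for each double point. Its structure constants count
points in spaces of trees, whose edges carry a bordism from a multiple
of the diagonal to a sum of products. One recursion, applied over a
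point, an interval and a triangle, gives the algebra, the equivalences
and the homotopies. The limit over the energy is taken by linear algebra.
\end{abstract}
\maketitle

\section{Introduction}
\label{s1}

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$, and
$\iota:L\to M$ a relatively spin Lagrangian immersion of a closed
manifold whose only self-intersections are transverse double points.
When $\iota$ is an embedding, Fukaya, Oh, Ohta and Ono \cite{FOOO}
encoded the holomorphic discs bounded by $L$ in a \emph{gapped filtered
$A_\infty$ algebra} over the rational Novikov ring $\Lnov$. Akaho and
Joyce \cite{AJ} did the same for immersions. Their main theorem
\cite[Th.~11.2, Cor.~11.4]{AJ} says that the algebra is independent of
choices in a strong sense: any two outcomes are related by a homotopy
equivalence which is itself determined up to homotopy, and these
equivalences compose correctly up to homotopy. We give a short proof of
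this result, stated below as Theorem~\ref{main}.

The proof in \cite{AJ} works with singular chains. Perturbed moduli
spaces are triangulated, and the new simplices become inputs for further
moduli spaces, which must be perturbed in turn. This is repeated with
relative chains over an interval, a semicircle and a triangle, and the
finite approximations are assembled by the obstruction theory of
\cite{FOOO}. The de Rham version \cite[Ch.~21--22]{FOOO20},
\cite{Fuk,AFOOO} is the most economical one known to us, but it gives an
algebra over $\R$ only; see \cite[Rem.~2.10]{FOOO24}. The Morse models
of Charest and Woodward \cite{CW} and Palmer and Woodward \cite{PW} use
stabilizing divisors, which need rationality assumptions. Rabah
\cite{Rab} constructs an algebra over $\Z$ for embedded $L$ by global
Kuranishi charts.

Our proof has three ingredients. The first is that a multiple of the
diagonal of $L$ is bordant to a sum of products of closed manifolds. We
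use the bordism as the homotopy in the usual formula for a minimal
model, \emph{before} perturbing anything. The structure constants become
counts of points in a finite list of Kuranishi spaces, known in advance,
each of whose faces is another space on the list or a product of two.
Nothing is triangulated and no chain complex has to be enlarged.

The second is to tensor with the simplicial cochains of a simplex
$\Delta^p$, and to use separate choices on each face. The same formula
then gives the algebra for $p=0$, the equivalences for $p=1$, and the
homotopies for $p=2$. The third is that all our algebras are
finite-dimensional, and the equation for a homotopy between two given
morphisms is linear. This makes the passage to infinite energy elementary.

Two points about scope should be made. We quote the construction of
Kuranishi structures (Theorem \ref{kur}) and the basic properties of
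multisections on one Kuranishi space (Theorem \ref{multi}). Both are
taken as foundations in \cite{AJ} too. We use none of the lemmas of
\cite{AJ}, and no theorem that produces an algebra from a system of
Kuranishi spaces. Also, our construction replaces that of \cite{AJ}. The
hypotheses, the coefficient ring and the invariance statement are the
same, but we do not write down a comparison map to their singular chain
model.

Several ideas are borrowed. The recursion is homotopy transfer
\cite{KS}. Its geometric use is close to the Morse models above, to
\cite{FOOOc}, and to Zhou's treatment of Morse--Bott theory \cite{Zhou}.
Regarding unperturbed Kuranishi spaces as chains is Joyce's idea
\cite{Joy07}, and coherent systems of virtual counts appear in Pardon
\cite{Par} and Abouzaid \cite{Abo}. The lifting arguments of
\S\ref{s32} are of the kind in Lef\`evre-Hasegawa \cite{LH}; see Joyce
\cite{Joy26} for a simplicial framework for independence of choices. The
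orientation lines follow Seidel \cite[\S 11]{Sei}. What we believe to be
new is the bordism used as a propagator, together with the labelling of
propagators by the faces of a simplex.

Sections \ref{s2} and \ref{s3} contain the topological and algebraic
background. The moduli spaces are described in \S\ref{s4} and oriented
in \S\ref{s5}. In \S\ref{s6} we define and perturb the spaces of trees,
and \S\ref{s7} extracts finite approximations to the algebra from them.
Section \ref{s8} takes the limit and proves the main theorem.

\section{Background material on Kuranishi spaces and bordism}
\label{s2}

\subsection{Kuranishi spaces and multisections}
\label{s21}

We follow \cite{FOOO20}. A \emph{Kuranishi space} is a compact space
with an admissible Kuranishi structure with corners. Its components may
have different virtual dimensions. Boundaries and corners are the
normalized ones, and maps are strongly smooth and admissible. A map to a
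manifold with corners $Z$ is a \emph{submersion} if in each chart it is
locally a projection $Z\times U\to Z$, with $U$ a manifold with corners.
The fibre product of a submersion with any map is a Kuranishi space, and
fibre products are associative.

\begin{dfn}
A \emph{perturbation} of a Kuranishi space $X$ consists of an outer
collar, a thickening of the Kuranishi structure, and a sequence
$(s^\nu)_{\nu\ge1}$ of collared multisections which converge to the
Kuranishi map and are transverse to zero on every stratum. We allow
collars and charts to be shrunk.
\end{dfn}

Perturbations restrict to corners, and they have products, which are
associative and commute with restriction. Deleting the first term of the
sequence gives another perturbation. We need the following results of
\cite[Ch.~6, 14, 17, 20]{FOOO20}.

\begin{thm}
\label{multi}
{\bf(a)} Suppose the corners of $X$ of all positive codimensions have
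perturbations, compatible with restriction to deeper corners. Then these
extend to a perturbation of $X$.

{\bf(b)} If $X$ is oriented of virtual dimension $0$, a perturbation
gives a weighted count of zeros $\#^\nu X\in\Q$ for all large $\nu$. Put
$\#^\nu X=0$ in other dimensions. Counts are additive and change sign
with the orientation. For large $\nu$,
\[
\#^\nu(X\times X')=\#^\nu X\cdot\#^\nu X'\qquad\text{and}\qquad
\#^\nu\pd X=0 .
\]

{\bf(c)} If $X$ is the zero set of a section of a vector bundle over a
manifold without boundary, then for large $\nu$, $\#^\nu X$ is the signed
number of zeros of any small transverse perturbation of that section.
\end{thm}

\subsection{A bordism of the diagonal}
\label{s22}

\begin{lem}
\label{bord}
Let $Y$ be a closed oriented manifold, whose components may have
different dimensions. There are finitely many closed oriented manifolds
$E_a,F^a$ with maps to $Y$, an integer $d>0$, and a compact oriented
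bordism $P\to Y\times Y$ between $d$ copies of the diagonal and
$\coprod_aE_a\times F^a$, such that the $E_a$ represent a homogeneous
basis of $H_*(Y;\Q)$.
\end{lem}

\begin{proof}
We may assume $Y$ is connected, by taking a common multiple of the
integers $d$. Write $\Omega_*$ for oriented bordism tensored with $\Q$.
By Thom and Conner--Floyd \cite{CF}, for a finite complex $Z$ the map
$\Omega_*(Z)\to H_*(Z;\Q)$ is onto, and any homogeneous lift of a basis
is a basis of $\Omega_*(Z)$ over $\Omega_*({\rm pt})$. Choose the $E_a$
accordingly. The $E_a\times E_b$ lift a basis of $H_*(Y\times Y;\Q)$, so
the diagonal equals $\sum_aE_a\times\sum_bc^{ab}E_b$ for some
$c^{ab}\in\Omega_*({\rm pt})$. Multiply by an integer $d$ to clear
denominators and torsion, and let $F^a$ represent $d\sum_bc^{ab}E_b$.
\end{proof}

\section{Gapped filtered $A_\infty$ algebras and their truncations}
\label{s3}

\subsection{Algebras of level $N$}
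\label{s31}

The ring $\Lnov$ consists of the sums $\sum a_iT^{\lambda_i}e^{\mu_i}$
with $a_i\in\Q$, $\mu_i\in\Z$ and $0\le\lambda_i\to\infty$. Here
$\deg T=0$ and $\deg e=2$. All signs in this paper are given by the
Koszul rule.

\begin{dfn}
\label{level}
A \emph{gapping monoid} is a submonoid $\G\subset[0,\infty)\times\Z$ with
finitely many elements $\beta=(\lambda,\mu)$ in each range
$\lambda\le C$, and with $\lambda>0$ unless $\beta=0$. Let $\hbar$ be the
least of $1$ and these positive $\lambda$. A \emph{type} is a pair
$(k,\beta)\ne(0,0)$ with $k\ge0$ and $\beta\in\G$. Its \emph{weight} is
\[
w(k,\beta)=k-1+2\lambda/\hbar .
\]
The type $(1,0)$ has weight $0$, all others have weight at least $1$, and
finitely many have weight at most $N$.

An \emph{operation} $f$ of degree $j$ from a graded $\Q$-vector space $A$
to another $A'$ is a family of maps $f_k^\beta:A^{\ot k}\to A'$ of degree
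$j-2\mu$, indexed by types. We write $f\circ g$ for the sum of all
insertions of $g$ into one input of $f$. For $g,g'$ of degree $0$, we
write $f\an g$ for the result of inserting $g$ into every input, and
$f\an{g;x;g'}$ for the sum of all ways of inserting $x$ into one input,
$g$ into the earlier ones and $g'$ into the later ones. Classes $\beta$
add under insertion, and so do weights.

Let $0\le N\le\infty$, and discard all weights greater than $N$. An
\emph{algebra of level $N$} is a finite-dimensional $A$ with an operation
$\m$ of degree $1$ such that $\m\circ\m=0$. A \emph{morphism} $f:A\to A'$
is an operation of degree $0$ with $\m'\an f=f\circ\m$. The composite of
morphisms is $gf=g\an f$. We write $A|_N$ for truncation to a lower level.

The weight zero part $\m_1^0$ is a differential, and $A$ is
\emph{minimal} if it vanishes. A morphism is \emph{strict} if $f_1^0$ is
its only component. It is an \emph{acyclic projection} if it is strict
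and surjective with acyclic kernel.
\end{dfn}

For $N=\infty$, putting $\m_k=\sum_\beta T^\lambda e^\mu\m_k^\beta$, and
similarly for $f$, gives exactly the gapped filtered $A_\infty$ algebras
$(A\ot\Lnov,\m)$ and morphisms of \cite{FOOO,AJ}.

Call an operation $f$ of degree $0$ from $A$ to itself \emph{unipotent}
if $f_1^0=\id$. Solving weight by weight shows that these form a group.
It acts on minimal structures, by conjugating the associated coderivation
of the tensor coalgebra. So for unipotent $f$ and minimal $\m'$ there is
a unique minimal $\m$ making $f:(A,\m)\to(A,\m')$ an isomorphism.

\subsection{Homotopies}
\label{s32}

\begin{dfn}
For a subcomplex $K$ of a simplex, let $C^*(K)$ be its rational
simplicial cochains. They have a basis $\chi_\sigma$ indexed by faces, a
differential $\delta$, and $k$-fold cup products $\cup_k$, where $\cup_0$
is the unit. If $A$ is an algebra then so is $C^*(K)\ot A$, with
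operations $\delta\ot1+\sum\cup_k\ot\m_k^\beta$. This is functorial in
$A$, and restriction to a subcomplex is a strict morphism.

A \emph{homotopy} from $f$ to $g$ is a morphism $A\to C^*(\Delta^1)\ot A'$
restricting to $f$ and $g$ at the two vertices. If we write it as
$\chi_0f+\chi_1g-\chi_{01}\fH$, the condition on $\fH$ is
\begin{equation}
\label{htpy}
f-g=\m'\an{f;\fH;g}+\fH\circ\m .
\end{equation}
This is the notion of homotopy used in \cite{AJ}. Note that homotopic
morphisms between minimal algebras have the same weight zero part.
\end{dfn}

\begin{lem}
\label{lift}
Let $\pi:A\to A'$ be an acyclic projection. Every morphism $g:A''\to A'$
lifts to a morphism $f:A''\to A$ with $\pi f=g$. Any lift at a lower
level can be extended.
\end{lem}

\begin{proof}
Suppose $f$ is known in weights less than $w$, and extend it by any
linear lift of $g$. The error $\epsilon=\m\an f-f\circ\m''$ takes values
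in $\Ker\pi$ and vanishes in weights less than $w$. The relations
$\m\circ\m=0$ and $\m''\circ\m''=0$ give
$\m\an{f;\epsilon;f}+\epsilon\circ\m''=0$. So each component of $\epsilon$
of weight $w$ is a cycle in the acyclic complex
$\Hom(A''^{\ot k},\Ker\pi)$. Subtracting a primitive from $f$ removes it.
\end{proof}

\begin{prop}
\label{equiv}
At each level, homotopy is an equivalence relation compatible with
composition, and acyclic projections are homotopy equivalences.
\end{prop}

\begin{proof}
The morphism $1\ot f$ is a homotopy from $f$ to itself. Compatibility
with composition follows from functoriality. Homotopies from $f$ to $g$
and from $f$ to $g'$ together give a morphism to
$C^*([01]\cup[02])\ot A'$. Lifting it to $C^*(\Delta^2)\ot A'$ and
restricting to $[12]$ gives a homotopy from $g$ to $g'$. Symmetry and
transitivity follow.

For an acyclic projection $\pi:A\to A'$, lift the identity to $s$ with
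$\pi s=\id$. Then $\chi_0\,s\pi+\chi_1\id$ is a morphism from $A$ to the
quotient of $C^*(\Delta^1)\ot A$ by the acyclic ideal
$\chi_{01}\ot\Ker\pi$. A lift of it is a homotopy from $s\pi$ to $\id$.
\end{proof}

Write $[A,A']$ for the set of homotopy classes of morphisms.

\begin{prop}
\label{limit}
For algebras $A,A'$ of level $\infty$, truncation is a bijection
$[A,A']\to\varprojlim_N[A|_N,A'|_N]$.
\end{prop}

\begin{proof}
Take a compatible sequence of classes. Let $f_N$ represent the class at
level $N$, and $g$ the class at level $N+1$. A homotopy from $g|_N$ to
$f_N$ is a lift of $g|_N$ through the acyclic projection
$C^*(\Delta^1)\ot A'\to A'$ at the vertex $0$. Extend it to a lift of $g$
by Lemma \ref{lift}. Its other end is a representative $f_{N+1}$
extending $f_N$. By induction this proves surjectivity.

Now let $f,g$ be homotopic at every finite level. Equation \eqref{htpy}
is linear in $\fH$, so its solutions at level $N$ form a nonempty
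finite-dimensional affine space $S_N$. The images of $S_{N'}$ in $S_N$
decrease with $N'$, so they stabilize. The stable images are nonempty and
map onto one another. Hence $\varprojlim S_N\ne\emptyset$, and $f,g$ are
homotopic.
\end{proof}

\section{Moduli spaces}
\label{s4}

From now on $\iota:L\to M$ is as in \S\ref{s1}. Let $R$ be the set of
pairs $r=(p_-,p_+)$ of distinct points of $L$ with
$\iota(p_-)=\iota(p_+)$, and write $\bar r=(p_+,p_-)$. Put
$Y=L\amalg R$, regarded as the manifold $L\times_ML$.

\begin{dfn}
Let $J$ be a compatible almost complex structure. A \emph{polygon} is a
stable $J$-holomorphic map $u$ of disc type, with cyclically ordered
boundary marked points $z_0,\ldots,z_k$ and a lift of its boundary to $L$
which is continuous away from them. For $i\ge1$ the two limits of the
lift at $z_i$ give the \emph{input} $y_i=\ev_i(u)\in Y$. The limits at
$z_0$, in the reverse order, give the \emph{output} $y_0=\ev_0(u)$.

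Let $D_u$ be the linearized Cauchy--Riemann operator. It has a strip-like
end at each $z_i$ with $y_i\in R$. If $y_0\in L$, we restrict it to
sections vanishing at $z_0$. A \emph{cap} at $y\in Y$ is an operator of
the same kind on a disc with output $y$ and no inputs, whose boundary
condition is any path of oriented Lagrangian subspaces with the given
limits. It can be glued to an input $y$. The parity of its index depends
only on $y$.

Fix \emph{indices} $\eta_r\in\Z$ of this parity with
$\eta_r+\eta_{\bar r}=n$, as in \cite[\S4.3]{AJ}, and put $\eta_y=0$ for
$y\in L$. The \emph{class} of $u$ is $\beta=(\lambda,\mu)$, where
$\lambda$ is the area and
\begin{equation}
\label{maslov}
2\mu=\ind D_u+\textstyle\sum_{i=1}^k\eta_{y_i}-\eta_{y_0}.
\end{equation}
This is the Maslov index of the capped polygon. Classes add under gluing,
and constant polygons have class $0$. Write $\M_k^\beta(J)$ for the moduli
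space of polygons of class $\beta$ with $k$ inputs.
\end{dfn}

The map $J\mapsto(J+J_0)^{-1}(J-J_0)$ identifies the compatible structures
with a convex open set in a Fr\'echet space. So any compact set of them
lies in a compact convex set. Fix such a convex set $\J$. By Gromov
compactness \cite{IS}, some gapping monoid $\G$ contains the classes of
all polygons for all $J\in\J$. We keep $(\J,\G)$ fixed until the last step
of the proof.

A \emph{family} over $\Delta^p$, $p\le2$, is a smooth map $t\mapsto J_t$
to $\J$ which is constant near the vertices. By convexity, a family over
$\pd\Delta^p$ extends over $\Delta^p$. Put $Z=\Delta^p\times Y$.

\begin{dfn}
\label{system}
Let $N$ be finite. A \emph{system of level $N$} over $\Delta^p$ is a
family $J_t$, with Kuranishi structures on the spaces
$\M_k^\beta=\bigcup_t\{t\}\times\M_k^\beta(J_t)$ for
$1\le w(k,\beta)\le N$, obtained from obstruction spaces by the usual
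gluing construction, such that:
\begin{itemize}
\item[(i)] The $(t,\ev_i)$ are maps to $Z$, and $(t,\ev_0)$ is a
submersion. The virtual tangent space of its fibres is the index of $D_u$,
plus the deformations of the marked domain, minus its automorphisms.
\item[(ii)] Apart from the faces over $\pd\Delta^p$, the boundary of
$\M_k^\beta$ is the disjoint union of the fibre products over $Z$ of the
$i$-th input of $\M_{k_1}^{\beta_1}$ with the output of
$\M_{k_2}^{\beta_2}$. Here $k_1+k_2=k+1$, $\beta_1+\beta_2=\beta$,
$1\le i\le k_1$, and both types have positive weight.
\item[(iii)] The corners are likewise the fibre products along planar
trees, and these identifications are compatible with taking further
corners.
\end{itemize}
\end{dfn}

All the nonlinear analysis is contained in the next statement.

\begin{thm}
\label{kur}
Let $p\le2$ and fix a family over $\Delta^p$. Any systems of level $N$ on
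the proper faces which agree on their intersections extend to a system
over $\Delta^p$. In particular, systems exist over a point.
\end{thm}

The construction is that of \cite[\S7.1]{FOOO}. It is carried out in
detail for embedded $L$ in \cite[Th.~2.16, 2.21]{FOOO24}, and applied to
immersed $L$ in \cite[\S3]{Fuk}. The forms with one and two parameters and
prescribed boundary values are those on which
\cite[\S4.5, \S8, \S10]{AJ} rests.

\section{Orientations}
\label{s5}

\subsection{Orientation lines}
\label{s51}

A \emph{line} is a free abelian group of rank one with a parity. Write
$\Or(\cdot)$ for the orientation line of a virtual vector space or a
Fredholm operator. We use two linear facts from
\cite[\S8.1, \S8.3]{FOOO} and \cite[\S11]{Sei}.
\begin{itemize}
\item[(O1)] Gluing the output of one Cauchy--Riemann operator to an input
of another multiplies their orientation lines. This is associative.
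\item[(O2)] A spin structure on the oriented boundary condition of an
operator $D$ on a closed disc orients $D$, continuously in families. So it
orients the restriction $D_0$ of $D$ to sections vanishing at one boundary
point, which has even index. The boundary connected sum of $D'$ and $D$ is
oriented as $\Or(D')\ot\Or(D_0)$.
\end{itemize}

The relative spin structure consists of an orientation of $L$, an oriented
bundle $V$ on the $3$-skeleton of $M$, and a spin structure on
$TL\oplus\iota^*V$ over the $2$-skeleton of $L$. We equip each cap at $y$
with a spin structure on the sum of its boundary condition and
$V_{\iota(y)}$, extending the given ones at the output. As $V$ is trivial
over a disc, (O2) applies to any closed disc glued from polygons and caps.

Let $C,C'$ be caps at $y$. Glue each to the same disc $B$ with one input
$y$ and no output. Then (O1) and (O2) give an isomorphism
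$\Or(C)\cong\Or(C')$. It does not depend on $B$. Indeed, $C'$ is homotopic
to the boundary connected sum of $C$ and a closed disc $D$, and by (O2) the
isomorphism is multiplication by the orientation of $D_0$. So all caps at
$y$ have the same orientation line, which we call $\fo_y$. It has the
parity of $\eta_y$, and is canonically trivial on $L$.

Gluing caps to all the inputs of a polygon $u$ gives a cap at $y_0$, and
hence an even isomorphism
\begin{equation}
\label{capglue}
\Or(D_u)\ot\fo_{y_1}\ot\cdots\ot\fo_{y_k}\longrightarrow\fo_{y_0}.
\end{equation}
These are compatible with gluing polygons, by (O1) and the independence of
$B$.

Let $\ell=\Or(\R)$, and give the line $\fo'_y=\fo_y\ot\ell^{-1}$ the degree
$\eta_y-1$. Define $\cH=H^*(Y;\fo'\ot\Q)$, with its total grading. By
Poincar\'e duality, once we choose a generator of each $\fo_r$,
\begin{equation}
\label{homology}
\cH^j\cong H_{n-j-1}(L;\Q)\oplus\textstyle\bigoplus_{r\in R:\ \eta_r=j+1}\Q\,r .
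\end{equation}

\subsection{Orientations on the moduli spaces}
\label{s52}

\begin{dfn}
A \emph{correspondence} $W$ is a Kuranishi space with $k\ge0$ input maps
to $Z$ and at most one output map, which must be a submersion. Write $T_W$
for the virtual tangent space of the fibres of the output, and $\pd W$ for
the union of their boundaries. The \emph{degree} of $W$ is
\[
|W|=(\eta_{y_0}-1)-\textstyle\sum_{i=1}^k(\eta_{y_i}-1)-\dim T_W .
\]
An \emph{orientation} is a locally constant family of isomorphisms
\[
o:\Or(T_W)\ot\fo'_{y_1}\ot\cdots\ot\fo'_{y_k}\longrightarrow\fo'_{y_0}.
\]
It has the parity of $|W|$. If there is no output, use $W$ itself for the
fibre and omit the terms in $y_0$.

The \emph{composite} $W\circ_iW'$ is the fibre product of the $i$-th input
of $W$ with the output of $W'$. We orient it by composing the two
isomorphisms. We orient $\pd W$ by $(-1)^{|W|}o(\xi\ot-)$, where $\xi$ is
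the outward normal. Then degrees add, composition is associative with
Koszul signs, and
\begin{equation}
\label{leib}
\pd(W\circ_iW')=\pd W\circ_iW'+(-1)^{|W|}W\circ_i\pd W'.
\end{equation}
\end{dfn}

By \eqref{maslov}, $\M_k^\beta$ is a correspondence of degree $1-2\mu$. We
regard the family $\M=(\M_k^\beta)$ as an operation of degree $1$.

\begin{thm}
\label{orient}
The $\M_k^\beta$ have canonical orientations, compatible with restriction
to faces of $\Delta^p$, for which
\begin{equation}
\label{master}
\pd\M=-\M\circ\M .
\end{equation}
\end{thm}

\begin{proof}
It is enough to orient the points of the charts with smooth domain, since
the others lie in the boundary or in codimension two. Take the domain to be
the upper half-plane with $z_0=\infty$. Its automorphisms are translations
and dilations. Dividing by translations only gives a virtual space
$\widehat T=\R\rho\oplus T_\M$, where $\rho$ generates the dilations, and
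\[
\Or(\widehat T)=\Or(D_u)\ot\ell^{\ot k}\ot\ell^{-1}.
\]
There is one factor $\ell$ for each of $z_1,\ldots,z_k$, and $\ell^{-1}$
accounts for translations. Cancel the $i$-th factor $\ell$ against the
$\ell^{-1}$ in $\fo'_{y_i}$. Then \eqref{capglue} becomes an even
isomorphism
$\hat o:\Or(\widehat T)\ot\fo'_{y_1}\ot\cdots\ot\fo'_{y_k}\to\fo'_{y_0}$.
Put $o=\hat o(\rho\ot-)$.

Let $u''$ be obtained by gluing $u'$ to the input $z_i$ of $u$. The marked
points of $u'$ become $z_i+\varepsilon z'_j$, so translating $u'$ has the
same effect as moving $z_i$. Thus the gluing isomorphism
$\widehat T''\cong\widehat T\oplus\widehat T'$ cancels the translation line
of $u'$ against the $i$-th factor $\ell$ of $u$. This is also what
composing $\hat o$ with $\hat o'$ does. As \eqref{capglue} is compatible
with gluing, $\hat o''$ is the composite of $\hat o$ and $\hat o'$.
Moreover $\rho''=\rho+\rho'$, and $-\rho'$ is an outward normal.

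So $\pd\M=\kappa\,\M\circ\M$ for a sign $\kappa$. It depends only on the
conventions for $\ell,\rho,\rho'$, and not on $u,u'$ or $i$, because all
other factors are reordered by the Koszul rule. Multiply every $o$ by
$-\kappa$.
\end{proof}

\section{Trees and their perturbation data}
\label{s6}

\begin{dfn}
\label{prop}
\emph{Propagator data} consists of $E_a,F^a,d$ and
$(g_0,g_1):P\to Y\times Y$ as in Lemma \ref{bord}, a Riemannian metric on
$Y$, a collar of $\pd P$ along which $g_0,g_1$ are constant, and a smooth
function $\phi:P\to[0,1]$. We require $\phi=0$ on the collar of the
diagonals and $\phi=1$ on the rest of the collar.

A manifold $W$ with a map $g:W\to Y$ has a Kuranishi chart consisting of
pairs $(x,v)$ with $v\in T_{g(x)}Y$ small. The obstruction bundle is
$g^*TY$ and the Kuranishi map is $v$. On this chart $g$ extends to the
submersion $\exp_{g(x)}v$. Give $E_a$ this Kuranishi structure. Do the same
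for $(P,g_0)$, except that on the open collar of the diagonals, where $g_0$
is already a submersion, we keep the manifold chart. The coordinate change
is the zero section. The maps $g_1,\phi$ are pulled back from $P$.

Given a point $b\in\Delta^p$, we now have three kinds of correspondence,
which we denote by the same letters:
\begin{itemize}
\item $E_a$ stands for $\Delta^p\times E_a$, with its output to $Z$ and no
input;
\item $F^a$ has one input, to $\{b\}\times Y$, and no output;
\item $P$ stands for $\Delta^p\times P$, with output $(t,g_0)$ and input
$((1-\phi)t+\phi b,g_1)$.
\end{itemize}
The $E_a$ and $F^a$ have no boundary, and $|P|=-1$. As $Y$ is oriented and
$\fo'$ is trivializable, we can orient the $E_a$, then $P$, then the $F^a$,
so that
\begin{equation}
\label{dP}
\pd P=\textstyle\sum_aE_aF^a-d\cdot\id .
\end{equation}
Here $E_aF^a$ is the product, and $\id$ is the identity correspondence of
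$Z$. These orientations are part of the data. They determine a basis
$[E_a]$ of $\cH$.
\end{dfn}

Let $E'$ be one of the cycles of any other propagator data. Compose
\eqref{dP} with $E'$, move to general position and take homology classes in
$Y$. By Theorem \ref{multi}(c), for any perturbations and large $\nu$ we get
\begin{equation}
\label{dual}
\textstyle\sum_a[E_a]\,\#^\nu(F^a\circ E')=d\,[E'].
\end{equation}

\begin{dfn}
\label{trees}
Fix a system of level $N$ over $\Delta^p$. For each face
$\sigma\subseteq\Delta^p$ fix propagator data, and take $b$ to be the
barycentre of $\sigma$. The \emph{pieces} are the $\M_k^\beta$, together
with the correspondences $E_{\sigma,a},F_\sigma^a,P_\sigma$, which are said
to have \emph{label} $\sigma$.

A \emph{tree} $\Gamma$ is a planar rooted tree of pieces in which every
input is joined to the output of another piece. It is \emph{closed} if its
root is some $F_\sigma^a$, and \emph{open} otherwise. Its degree $|\Gamma|$
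is the sum of the degrees of its pieces, and its weight is the sum of the
weights of its pieces $\M_k^\beta$. Composing the pieces of a closed tree
gives an oriented Kuranishi space $X_\Gamma$ of virtual dimension
$-|\Gamma|$.

A closed tree is \emph{allowed} if it has weight at most $N$ and, along
every path away from the root, the labels decrease under inclusion,
strictly so when two labelled pieces are adjacent. There are finitely many
allowed trees.
\end{dfn}

By \eqref{leib}, \eqref{master} and \eqref{dP}, the faces of $X_\Gamma$
arise in three ways:
\begin{itemize}
\item[(1)] a piece $\M_k^\beta$ splits in two, giving some $X_{\Gamma'}$;
\item[(2)] a piece $P_\sigma$ is deleted, giving $d_\sigma$ copies of some
$X_{\Gamma'}$;
\item[(3)] a piece $P_\sigma$ is replaced by $E_{\sigma,a}F_\sigma^a$,
giving a product $X_{\Gamma'}\times X_{\Gamma''}$.
\end{itemize}
If $\Gamma$ is allowed, so are $\Gamma'$ and $\Gamma''$. If also the root
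of $\Gamma$ has label $\sigma$, then all barycentres which occur lie in
$\sigma$. By convexity so do all the parameters $t$. Thus \emph{$X_\Gamma$
depends only on the data over $\sigma$}.

\begin{dfn}
A \emph{$p$-simplex of choices} of level $N$ consists of the data of
Definition \ref{trees} and a perturbation of $X_\Gamma$ for each allowed
$\Gamma$. On each face (1)--(3), it must restrict to the perturbation of
$X_{\Gamma'}$, or to the product perturbation of
$X_{\Gamma'}\times X_{\Gamma''}$. A simplex of choices restricts to each
face of $\Delta^p$. For $p=0$ we call it a \emph{choice}.
\end{dfn}

\begin{prop}
\label{fill}
Let $p\le2$. Any simplices of choices on the proper faces of $\Delta^p$
which agree on their intersections extend to a $p$-simplex of choices. In
particular, there is a choice for every $J\in\J$.
\end{prop}

\begin{proof}
Extend the system by Theorem \ref{kur}, and take any propagator data for
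the top face. Trees whose root is labelled by a proper face are already
perturbed. Treat the others in increasing order of the number of pieces $P$
plus the sum of $w(k,\beta)-1$ over the pieces $\M_k^\beta$. This quantity
is nonnegative, and each of (1)--(3) lowers its total by $1$. So the faces
of $X_\Gamma$ are perturbed by the time we reach it.

A corner of $X_\Gamma$ is specified by a stratum of each piece. By
Definition \ref{system}(iii) and associativity of fibre products, it is a
product of spaces $X_{\Gamma'}$, in a way that does not depend on the order
in which we pass to faces. By induction, every face containing it induces
the product perturbation on it. Theorem \ref{multi}(a) now extends the
perturbation over $X_\Gamma$.
\end{proof}

\begin{rem}
This induction takes the place of \cite[Th.~6.1, Th.~8.1]{AJ} and their
two-parameter versions. There the spaces to be perturbed depend on the
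earlier perturbations. Here they do not.
\end{rem}

\section{Algebras of level $N$ from simplices of choices}
\label{s7}

\subsection{The construction}
\label{s71}

\begin{dfn}
\label{transfer}
Fix a $p$-simplex of choices $c$ of level $N$. Let $\cS$ be the free graded
commutative $\Q$-algebra on the closed trees, and $\cK$ the free
$\cS$-module on the open trees. Each piece acts $\cS$-multilinearly on $\cK$
by grafting, with $F_\sigma^a$ taking values in $\cS$. Define a derivation
$\pd$ of $\cS$ and $\cK$ by applying \eqref{master} and \eqref{dP} to one
piece at a time. We also write $\pd$ for the graded commutator with $\pd$ on
multilinear maps.

On $C^*(\Delta^p)\ot\cK$ we have the operation
$\fM=\delta\ot1+\sum\cup_k\ot\M_k^\beta$. Define $\cS$-linear maps
\[
\si:C^*(\Delta^p)\ot\cH\ot\cS\to C^*(\Delta^p)\ot\cK,\qquad
\sq:C^*(\Delta^p)\ot\cK\to C^*(\Delta^p)\ot\cH\ot\cS,
\]
and an endomorphism $\sh$ of $C^*(\Delta^p)\ot\cK$. They preserve the summand
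of each $\chi_\sigma$, and on it they use the propagator data of $\sigma$:
\[
\si[E_{\sigma,a}]=E_{\sigma,a},\qquad
\sq(x)=d_\sigma^{-1}\textstyle\sum_a[E_{\sigma,a}]\,F_\sigma^a(x),\qquad
\sh=d_\sigma^{-1}P_\sigma .
\]
Then, in weights at most $N$,
\begin{equation}
\label{rels}
\pd\fM=-\fM\circ\fM,\qquad \pd\si=0,\qquad\pd\sq=0,\qquad\pd\sh=\si\sq-1 .
\end{equation}

Define operations $\Phi,I,\n$ by the recursion
\begin{equation}
\label{rec}
\Phi=\fM\an I,\qquad I=\si+\sh\Phi,\qquad\n=\sq\Phi .
\end{equation}
Every term of $\fM$ raises the weight except $\delta$, which raises
$\dim\sigma$. So \eqref{rec} has a unique solution, by induction on the
weight and then on $\dim\sigma$.

A product $\chi_{\sigma_1}\cdots\chi_{\sigma_k}$ is zero or the basis element
of the face spanned by the $\sigma_j$, and $\delta\chi_\tau$ involves only
faces strictly containing $\tau$. Hence the structure constants of $\n$ are
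linear combinations of allowed trees. Replacing each $\Gamma$ by
$\#^\nu X_\Gamma$ gives, for large $\nu$, an operation $\m^\nu$ of degree $1$
on the $\Q$-vector space $C^*(\Delta^p)\ot\cH$. Write $A_c^\nu$ for this space
with this operation.
\end{dfn}

\begin{thm}
\label{alg}
For all large $\nu$, $A_c^\nu$ is an algebra of level $N$, and for each face
$\tau$ the restriction $A_c^\nu\to A_{c|\tau}^\nu$ is an acyclic projection.
If $p\le1$ its differential is $\delta\ot1$. In particular it is minimal if
$p=0$.
\end{thm}

\begin{proof}
For an operation $x$ put $\nabla x=\pd x-(-1)^{|x|}x\circ\n$. The Leibniz
rule, \eqref{rels} and \eqref{rec} give
\begin{align*}
\nabla\Phi&=(\pd\fM)\an I-\fM\an{I;\nabla I;I}=-\fM\an{I;\Phi+\nabla I;I},\\
\nabla I&=-\si\n+(\si\sq-1)\Phi-\sh\nabla\Phi=-\Phi-\sh\nabla\Phi .
\end{align*}
So $\nabla\Phi=\fM\an{I;\sh\nabla\Phi;I}$. The induction used to solve
\eqref{rec} shows that $\nabla\Phi=0$. Applying $\sq$ gives
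\begin{equation}
\label{univ}
\pd\n+\n\circ\n=0 .
\end{equation}

Extend $\#^\nu$ multiplicatively to the subalgebra of $\cS$ generated by the
allowed trees. For allowed $\Gamma$, the element $\pd\Gamma$ is the signed
list of faces of $X_\Gamma$, and these carry the prescribed perturbations. So
by Theorem \ref{multi}(b), $\#^\nu$ sends $\pd\Gamma$ to $\#^\nu\pd X_\Gamma=0$
for large $\nu$. There are finitely many $\Gamma$, so \eqref{univ} gives
$\m^\nu\circ\m^\nu=0$ for large $\nu$.

The $\chi_\sigma$ component of $\m^\nu$ involves only the inputs and data on
faces of $\sigma$. So restriction to $\tau$ is a strict surjective morphism.
The weight zero part of $\n$ is $\sq\delta\si+\sq\delta\sh\delta\si+\cdots$. By
\eqref{dual} the first term counts to $\delta\ot1$, and the others raise
$\dim\sigma$ by at least $2$. The kernel of restriction is
$C^*(\Delta^p,\tau)\ot\cH$, which is acyclic for $\delta\ot1$. Filtering by
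$\dim\sigma$ shows that it is acyclic for the whole differential.
\end{proof}

\subsection{Independence of choices}
\label{s72}

A simplex of choices can be truncated to a lower level. It can also be
\emph{shifted}, by deleting the first term of every sequence of multisections.
Write $c^+$ for the shift, so that $A_{c^+}^\nu=A_c^{\nu+1}$. Sequences indexed
by $\nu$ will be identified when they agree for large $\nu$.

\begin{thm}
\label{canon}
Any two choices $c,c'$ of level $N$ determine a sequence of homotopy classes of
unipotent morphisms $\f_{c'c}^\nu:A_c^\nu\to A_{c'}^\nu$. These commute with
truncation and shift, and
\[
\f_{c''c'}^\nu\f_{c'c}^\nu=\f_{c''c}^\nu .
\]
\end{thm}

\begin{proof}
Join $c$ to $c'$ by a $1$-simplex of choices, using Proposition \ref{fill}. The
restrictions $\pi_0,\pi_1$ to its ends are homotopy equivalences, by Theorem
\ref{alg} and Proposition \ref{equiv}. Put $\f_{c'c}^\nu=\pi_1\pi_0^{-1}$. The
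weight zero part of a section of $\pi_0$ has the form
$x\mapsto\chi_0x+\chi_1x'+\chi_{01}x''$. It takes values in the cycles of
$\delta\ot1$, so $x'=x$. Hence $\f_{c'c}^\nu$ is unipotent.

Any three edges joining $c,c',c''$ bound a $2$-simplex of choices. Its
restrictions to edges and vertices commute strictly and are all homotopy
equivalences. This gives the composition formula for these three edges. Fixing
two edges and varying the third shows that $\f_{c'c}^\nu$ does not depend on the
edge. Truncating or shifting an edge gives the remaining claims.
\end{proof}

\section{Gapped filtered $A_\infty$ algebras from immersed Lagrangians}
\label{s8}

It remains to remove the dependence on $\nu$, and then on $N$.

\begin{dfn}
A \emph{model} of level $N$ is a minimal algebra $A$ on $\cH$, a choice $c$, and
homotopy classes of unipotent morphisms $g^\nu:A\to A_c^\nu$ such that
$g^{\nu+1}=\f_{c^+c}^\nu g^\nu$ for large $\nu$. Every choice $c$ has a model:
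take $A=A_c^{\nu_0}$ for a large $\nu_0$, and define $g^\nu$ recursively from
$g^{\nu_0}=\id$.

Given two models, consider the class
$(g'^\nu)^{-1}\f_{c'c}^\nu g^\nu\in[A,A']$. For large $\nu$ it is independent of
$\nu$, because Theorem \ref{canon} gives
\[
\f_{c'c}^{\nu+1}\f_{c^+c}^\nu=\f_{c'^+c}^\nu=\f_{c'^+c'}^\nu\f_{c'c}^\nu .
\]
We call it the \emph{comparison class}. By Theorem \ref{canon}, comparison
classes are unipotent, they compose to comparison classes, and they commute with
truncation.
\end{dfn}

\begin{dfn}
\label{floer}
A \emph{Floer algebra} of $\iota:L\to M$ is a minimal algebra $A$ of level
$\infty$ on $\cH$, together with the structure of a model on $A|_N$ for each
$N=0,1,2,\ldots$. We require the comparison class between the model of level $N$
and the truncation of the model of level $N+1$ to be that of the identity.
\end{dfn}

\begin{thm}
\label{main}
Let $(M,\omega)$ be a compact symplectic manifold, and $\iota:L\to M$ a compact
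Lagrangian immersion with only transverse double self-intersections. Fix a
relative spin structure and indices $\eta_r$.

{\bf(a)} For every compatible $J$ there is a Floer algebra built from
$J$-holomorphic polygons. It is a minimal gapped filtered $A_\infty$ algebra
$(\cH\ot\Lnov,\m)$, with $\cH$ as in \eqref{homology}.

{\bf(b)} Let $A,A'$ be Floer algebras, built from any almost complex structures,
gapping monoids, Kuranishi structures, propagator data and perturbations. There
is a gapped filtered $A_\infty$ isomorphism $\fj:A\to A'$ which represents the
comparison class at every level, and any two such are homotopic.

{\bf(c)} If $\fj:A\to A'$, $\fj':A'\to A''$ and $\fj'':A\to A''$ are as in
{\rm(b)}, then $\fj''$ is homotopic to $\fj'\fj$.

Thus the algebra depends, up to canonical homotopy equivalence, only on
$(M,\omega)$, $\iota$, the relative spin structure and the $\eta_r$. In the
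description \eqref{homology}, $\fj_1^0$ is the identity on $H_*(L;\Q)$ and $\pm1$
on each $r\in R$.
\end{thm}

\begin{proof}
For (a), start with a model $A_0$ of level $0$. Suppose we have a model $A_N$ of
level $N$, and take any model $(B,c,g^\nu)$ of level $N+1$ using $J$. Represent
the comparison class by a unipotent morphism $f:A_N\to B|_N$, and extend $f$ by
zero to an operation of level $N+1$. By \S\ref{s31} there is a unique minimal
structure $A_{N+1}$ on $\cH$ for which $f:A_{N+1}\to B$ is a morphism, and by
uniqueness $A_{N+1}|_N=A_N$. The classes $g^\nu f$ make $A_{N+1}$ a model, and the
comparison class from $A_N$ to its truncation is $f^{-1}f=\id$. The union of the
$A_N$ is a Floer algebra.

For (b) and (c), first suppose that all the algebras use the same $(\J,\G)$. By
Definition \ref{floer}, the comparison classes $A|_N\to A'|_N$ are compatible
under truncation. By Proposition \ref{limit} they come from a unique class in
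$[A,A']$. Its representatives are unipotent, and so are isomorphisms. This proves
(b). In (c), both $\fj''$ and $\fj'\fj$ represent the comparison class at every
level, so they are homotopic by the same proposition.

Now enlarge $(\J,\G)$. Then $\hbar$ can only decrease, so weights can only
increase. An algebra, morphism or homotopy of level $N$ gives one for the larger
pair: extend by zero, and forget the components whose weight now exceeds $N$. The
same holds for a simplex of choices, whose new moduli spaces are empty. The
recursion \eqref{rec} commutes with this process. So a Floer algebra remains one,
with the same operations, and $\fj$ still represents the comparison classes.
Finitely many algebras and morphisms always fit into one pair $(\J,\G)$, so (b)
and (c) hold in general.

Finally, no particular caps were used, as the lines $\fo_r$ are canonical. So the
construction is independent of the Lagrangian paths that realize the $\eta_r$.
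Generators of the $\fo_r$ enter only in \eqref{homology}, where changing one
changes the sign of $r$.
\end{proof}

\begin{cor}
Suppose $M$ is Calabi--Yau, $L$ is graded, and the $\eta_r$ are those determined by
the grading. Then Theorem \ref{main} holds over the subring of $\Lnov$ of series
not involving $e$.
\end{cor}

\begin{proof}
Every polygon has $\mu=0$, so we can take $\G\subset[0,\infty)\times\{0\}$.
\end{proof}

\begin{rem}
{\bf(a)} Theorem \ref{main} gives the assertions of \cite[Th.~11.2]{AJ} and its
minimal form \cite[Cor.~11.4]{AJ} together, and the corollary corresponds to
\cite[Th.~12.3]{AJ}. One can also have the algebra on a finite complex
$\Q\mathcal X$ of singular simplices computing $H_*(Y;\Q)$, as in \cite{AJ}. Such
a complex is the direct sum of $\cH$ and an acyclic complex. Give the second
summand no operations except its differential; the projection to $\cH$ is then an
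acyclic projection.

{\bf(b)} The first terms of $\m$ can be read from \eqref{rec}. The operation
$\m_2^0$ counts the trees $F\circ\M_2^0(E,E')$, and on $H_*(L;\Q)$ it is the
intersection product up to sign. If $\beta$ has the least positive area in $\G$,
then $\M_0^\beta$ has no boundary, and $\m_0^\beta$ is the image of its virtual
class under $\ev_0$.
\end{rem}

\end{document}
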